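\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\begin{document}
\title{Instantons in Dual-Symmetric Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Instantons of the non-Abelian theories built on the square-root dual
invariant are studied on an arbitrary closed oriented Riemannian
four-manifold. The invariant taken alone gives only the ordinary
instantons. When it is combined with the Yang--Mills term into the ModMax
Lagrangian with coupling $\gamma>0$, the instanton equations reduce to one
scalar condition, $|F^-|=\tanh(\gamma/2)|F^+|$. Every sector of charge
$k>0$ is shown to have a finite critical coupling. Above it there is an
infinite-dimensional set of smooth solutions, all of them absolute minima
of the action. The critical coupling is zero if $3k>b^-$. In particular,
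exact multi-instantons of every charge exist on $S^4$ and $\mathbb R^4$ for
every $\gamma>0$; previously they were known formally, to first order in
$\gamma$. The inequality cannot be weakened to $3k\ge b^-$: on a K3 surface
with $b^-=3$ the charge one $SU(2)$ instantons exist at large coupling and
are absent at small coupling.
\end{abstract}

\section{Introduction}

Gauge symmetry and dual symmetry are both present in Maxwell's equations,
but they have fared differently. The first passes to non-Abelian fields
without loss. The second, known as a continuous rotation since Rainich,
Misner and Wheeler~\cite{rmw}, survives in many kinds of nonlinear
electrodynamics~\cite{gz}, yet it cannot be realized on the Yang--Mills
potential~\cite{dt}. What remains possible for non-Abelian fields is a
dual-symmetric relation between the field strength and the induction.

Koshkarov~\cite{kosh} proposed the dual invariant
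$\sqrt{({\rm Tr}\,{\bf F}^2)^2+({\rm Tr}\,{*\bf FF})^2}$ as a Lagrangian.
He introduced generalized instantons, argued that the BPST
field~\cite{bpst} is one of them, and posed the problem of finding others.
The same square root later appeared in ModMax electrodynamics, the
conformal and dual-symmetric deformation of Maxwell's theory~\cite{blst}.
Its instanton equation is of the type considered in~\cite{gh}, and Abelian
solutions are known on spaces of high symmetry~\cite{abel}.

The closest earlier work is that of Canfora, Corral, Diez, Guajardo and
Oliva~\cite{can} on the non-Abelian ModMax theory. They found exact
$SO(4)$-symmetric instantons on spaces of constant curvature. They also
reduced the problem within the 't Hooft ansatz to one nonlinear equation,
and obtained formal multi-instantons to first order in the coupling. Merons
were treated in~\cite{dg}. As far as we know, neither exact
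multi-instantons nor an existence theorem without symmetry has been
available.

Do the multi-instantons exist, and how many of them are there? It will be
shown that they exist in every non-trivial sector on every closed oriented
four-manifold, once the coupling exceeds a critical value, and that they
depend on infinitely many parameters. The critical value vanishes under a
simple topological condition, which always holds on the sphere. On a K3
surface it can be strictly positive. The precise statement is in
Sec.~\ref{s:main}.

Several known ideas enter the proof. The passage from an inequality to an
exact smooth solution follows Nash's scheme of a twist and a
correction~\cite{nash}. Our correction uses the adjoint symbol, as in the
deformation of scalar curvature~\cite{fm}, a subject to which corrugations
have also been applied~\cite{art}. Grafting small instantons, and the
obstruction to it coming from harmonic anti-self-dual forms, are due to
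Taubes~\cite{tau}. We also use the duality argument of Lax and
Malgrange~\cite{lm} and Simon's method of three annuli~\cite{sim}.

\section{Duality in Non-Abelian Theory}

\subsection{Some Notations}

Let $M$ be a closed, connected, oriented Riemannian four-manifold. The
space of harmonic anti-self-dual two-forms is ${\cal H}^-$, and its
dimension $b^-$ is a topological invariant. The gauge group $G$ is compact,
simple and simply connected. Connections are smooth, $D$ is the covariant
exterior derivative, and $F^\pm=\frac12(F\pm *F)$. We write $d^-\alpha$ for
$(d\alpha)^-$.

The scalar product is normalized on the $SU(2)$ subgroup of a long root,
where $F^a=dA^a+\frac12\varepsilon^{abc}A^b\wedge A^c$ and
$|F|^2=\frac12F^a_{\mu\nu}F^{a\,\mu\nu}$. Every $G$-bundle over $M$ reduces
to this subgroup and is determined by its integer charge $k$~\cite{ahs,dk}:
\begin{equation}\label{charge}
\int\langle F\wedge F\rangle=\int(|F^+|^2-|F^-|^2)=16\pi^2k .
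\end{equation}
Reversing the orientation changes the sign of $k$, so we take $k\ge0$. For
a unit covector $\xi$ and any one-form $e$,
\begin{equation}\label{half}
|(\xi\wedge e)^\pm|^2=\tfrac12|\xi\wedge e|^2,\qquad
|\iota_\xi F^\pm|^2=\tfrac12|F^\pm|^2 .
\end{equation}

\subsection{The Pure Dual Lagrangian}

In Euclidean signature the Lagrangian of~\cite{kosh} is a constant multiple
of $|F^+||F^-|$. Its derivative is
$$
\tilde F=\frac{|F^-|}{|F^+|}F^++\frac{|F^+|}{|F^-|}F^-,\qquad
|\tilde F|=|F| .
$$
Hence the equation $\tilde F=0$ proposed there cannot hold literally for a
non-zero field, even in the self-dual limit. It can be understood as the
condition of zero action, $|F^+||F^-|\equiv0$.

Suppose this condition holds. Where $F^+\ne0$ we have $F^-=0$, and the
Bianchi identity gives $DF^+=0$. The same equation holds in the interior of
the zero set of $F^+$, and so everywhere by continuity. Thus $F^+$ obeys
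the covariant Laplace equation. By Aronszajn's theorem~\cite{aro}, a
solution of such an equation on a connected manifold vanishes identically
if it vanishes on an open set. If $F^-\ne0$ at some point, then $F^+=0$
near it, and therefore $F^+\equiv0$.

So {\em the smooth zero-action fields of the pure dual Lagrangian are
exactly the ordinary instantons and anti-instantons.} New ones require the
Yang--Mills term as well.

\subsection{The ModMax Lagrangian and the Instanton Equation}

The Euclidean ModMax Lagrangian~\cite{blst,can} is
\begin{equation}\label{lag}
{\cal L}=\tfrac12\cosh\gamma\,|F|^2-\sinh\gamma\,|F^+||F^-|,\qquad\gamma>0 .
\end{equation}
The sign of $\gamma$ is the one required by causality in electrodynamics.
The equation of motion is $D{*\Pi}=0$, where
$$
\Pi=\frac{\partial{\cal L}}{\partial F}
=\Big(\cosh\gamma-\sinh\gamma\frac{|F^-|}{|F^+|}\Big)F^+
+\Big(\cosh\gamma-\sinh\gamma\frac{|F^+|}{|F^-|}\Big)F^- .
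$$
Dual symmetry of this relation is expressed by the identity
$\langle\Pi\wedge\Pi\rangle=\langle F\wedge F\rangle$.

The instanton equation $\Pi=*F$ of~\cite{can} implies the equation of
motion through the Bianchi identity. It requires the two brackets to equal
$1$ and $-1$. Both requirements give the same condition:
\begin{equation}\label{inst}
|F^-|=\kappa|F^+|,\qquad \kappa=\tanh\frac\gamma2 .
\end{equation}
Thus all $6\dim G$ equations reduce to one, without any ansatz. Completing
the square in (\ref{lag}) gives
\begin{equation}\label{bog}
\int{\cal L}=8\pi^2k+\cosh^2\frac\gamma2\int\big(|F^-|-\kappa|F^+|\big)^2 .
\end{equation}
From now on an {\em instanton} is a smooth solution of (\ref{inst}). It is
an absolute minimum of the action in its sector. For $k=0$ it is flat, by
(\ref{charge}). We call an instanton {\em regular} if $F$ vanishes nowhere.
The Lagrangian is then smooth at all values taken by $F$, and the equation
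of motion holds in the classical sense.

It is convenient to introduce the bilinear form
$$
Q(F,F')=\langle F^-,F'^-\rangle-\kappa^2\langle F^+,F'^+\rangle,
\qquad Q(F)=Q(F,F).
$$
Instantons have $Q(F)=0$. A connection with $Q(F)<0$ at every point will be
called {\em short}.

\subsection{The Critical Coupling}\label{s:main}

For $k>0$ define $\gamma_c$ by
\begin{equation}\label{crit}
\tanh\frac{\gamma_c}2=\inf_A\,\max_M\frac{|F^-|}{|F^+|},
\end{equation}
the infimum being over connections of charge $k$ with $F^+$ nowhere zero.
Short connections exist exactly when $\gamma>\gamma_c$, and there are no
regular instantons when $\gamma<\gamma_c$. The result of the paper is as
follows.

\begin{itemize}
\item[(a)] {\em The right-hand side of (\ref{crit}) is less than $1$, so
$\gamma_c$ is finite. For every $\gamma>\gamma_c$ regular instantons exist,
and every short connection is a uniform limit of them. They form an
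infinite-dimensional set modulo gauge transformations: for every $N$, their
Wilson loops along any $N$ disjoint embedded circles fill a set with
non-empty interior in $\mathbb R^N$.}
\item[(b)] {\em If $3k>b^-$, then $\gamma_c=0$ for every metric on $M$.}
\item[(c)] {\em Let $M$ be a K3 surface with a hyperk\"ahler metric,
oriented so that $b^-=3$, and let $G=SU(2)$, $k=1$. For all sufficiently
small $\gamma>0$ there are no instantons, regular or not. In particular,
$\gamma_c>0$.}
\end{itemize}

Statement (b) covers cases in which Yang--Mills theory has no instantons.
For example, let $M$ be simply connected with $b^-=2$, and let $G=SU(2)$,
$k=1$. The expected dimension $8k-3(1+b^-)$ of the ordinary moduli space is
negative, and that space is empty for a generic metric~\cite{dk}.

\section{The Exact Solutions}\label{s:exact}

\subsection{The Twist}

Fix a connection $A$ with curvature $F$, a smooth function $\rho$, and a
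small number $\delta>0$. We shall add to $A$ a small, rapidly oscillating
potential which increases $Q(F)$ by nearly $\rho^2$. Its frequency
$\lambda$ is always chosen large after $\delta$ has been fixed. In this
section the positive constants $C,C',c$ depend on neither $\delta$ nor
$\lambda$.

Take Morse functions $\psi_1,\psi_2$ with no common critical point. Take
smooth functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ such that
$d\psi_j\ne0$ on the support of $\chi_j$. Where $d\psi_j\ne0$, the Lie
algebra valued forms $d\psi_j\wedge e$ make up a vector bundle $V_j$ of
rank $3\dim G\ge9$. By (\ref{half}),
$$
Q(d\psi_j\wedge e)=\tfrac12(1-\kappa^2)|d\psi_j\wedge e|^2,
$$
so $Q$ is a positive definite scalar product on $V_j$.

Given $m\le4$ smooth sections of $V_j$, there is a unit section whose
scalar products with all of them are at most $\delta$ in absolute value.
Indeed, linearly dependent $(m+1)$-tuples in a fibre have codimension at
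least $9-m>4$. By transversality we can perturb the given sections by less
than $\delta$ and add one more, so that all $m+1$ are independent at each
point. The normalized component of the last section orthogonal to the
others is the required one.

Apply this four times to choose $Q$-unit sections
$$
v_{ji}=d\psi_j\wedge e_{ji},\qquad e_{ji}\perp d\psi_j,\qquad i,j=1,2,
$$
for which
$$
|Q(F,v_{ji})|\le\delta,\qquad |Q(v_{j1},v_{j2})|\le\delta,\qquad
|Q(\chi_1v_{1i},v_{2l})|\le\delta .
$$
The last section to be chosen, $v_{22}$, is subject to four conditions, and
the others to fewer. On the support of $\chi_j$ we have $|e_{ji}|\le C$.
Put
\begin{align*}
\tau&=\frac\rho\lambda\sum_j\chi_j\,
(e_{j1}\sin\lambda\psi_j-e_{j2}\cos\lambda\psi_j),\\
v&=\rho\sum_j\chi_j\,(v_{j1}\cos\lambda\psi_j+v_{j2}\sin\lambda\psi_j).
\end{align*}
Then $D\tau=v+O(1/\lambda)$.

Let $\|\cdot\|_m$ denote the H\"older $C^{m,1/2}$ norm in which each
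derivative is divided by $\lambda$ and the H\"older quotient by
$\lambda^{1/2}$. The norm of a fixed smooth field tends to its supremum as
$\lambda\to\infty$. The norms of $\sin\lambda\psi_j$ and
$\cos\lambda\psi_j$ stay bounded. Consequently, for large $\lambda$,
\begin{equation}\label{tw}
\begin{gathered}
\|\lambda\tau\|_1+\|v\|_1\le C,\qquad\|D\tau-v\|_0\le\delta,\\
\|Q(F,v)\|_0+\|Q(v)-\rho^2\|_0\le C\delta .
\end{gathered}
\end{equation}
Since $F_{A+\tau}=F+D\tau+\frac12[\tau\wedge\tau]$, we obtain, uniformly on
$M$,
\begin{equation}\label{incr}
Q(F_{A+\tau})=Q(F)+\rho^2+O(\delta).
\end{equation}

\subsection{The Elliptic Correction}

Now let $A$ be short, and take $\rho=\sqrt{-Q(F)}>0$. It remains to remove
the error in (\ref{incr}). Write
$$
K=F+v,\qquad H=K^--\kappa^2K^+,
$$
so that $Q(K,\cdot)=\langle H,\cdot\rangle$. By (\ref{tw}),
$\|Q(K)\|_0\le C\delta$ and $Q(K,F)=-\rho^2+O(\delta)$. The latter relation
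shows that $|K|\ge c$ when $\delta$ is small. Thus $K$ is bounded away from
zero and is close to the cone $|K^-|=\kappa|K^+|$. Since $\kappa<1$,
formula (\ref{half}) gives for every unit $\xi$
\begin{equation}\label{ell}
|\iota_\xi H|\ge\frac{|K^-|-\kappa^2|K^+|}{\sqrt2}\ge c .
\end{equation}

We look for the solution in the form
\begin{equation}\label{ans}
A'=A+\theta+\tau+Tu,\qquad Tu=u\,\tau-\lambda^{-2}\iota_{\nabla u}H .
\end{equation}
The unknown $u$ is a real function. The smooth one-form $\theta$ is a free
parameter with ordinary $C^2$ norm at most $\delta$. From (\ref{tw}),
$$
\|Tu\|_0\le C\lambda^{-1}\|u\|_2,\qquad \|D(Tu)\|_0\le C\|u\|_2 .
$$

\paragraph{The Linear Equation.}
The operator $Lu=2Q(K,D(Tu))$ has the form
$$
Lu=-2\lambda^{-2}\langle\iota_\mu H,\iota_\nu H\rangle\nabla^\mu\nabla^\nu u
+\lambda^{-1}Y^\mu\nabla_\mu u+2Q(K,D\tau)\,u .
$$
The norms $\|\cdot\|_0$ of $\langle\iota_\mu H,\iota_\nu H\rangle$, $Y$ and
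$Q(K,D\tau)$ are at most $C$. By (\ref{ell}), $L$ is uniformly elliptic for
the metric rescaled by $\lambda^2$. Its zeroth order coefficient is
$2\rho^2+O(\delta)\ge c$.

The maximum principle therefore gives $\sup|u|\le C\sup|Lu|$. The interior
Schauder estimates~\cite{gt} on balls of radius $1/\lambda$ then give
$\|u\|_2\le C\|Lu\|_0$. A scalar second order elliptic operator on a closed
manifold has index zero, so $L$ is invertible, with
\begin{equation}\label{inv}
\|L^{-1}f\|_2\le C\|f\|_0 .
\end{equation}

\paragraph{The Nonlinear Equation.}
The curvature of (\ref{ans}) is $F'=K+D(Tu)+R(u)$, where
$$
R(u)=(D\tau-v)+D\theta+\tfrac12[a\wedge a],\qquad a=\theta+\tau+Tu .
$$
On the ball $\|u\|_2\le1$, both $\|R(u)\|_0$ and the Lipschitz constant of
$R$ are at most $C\delta$ for large $\lambda$. The equation $Q(F')=0$ reads
$$
Lu+{\cal N}(u)=0,\qquad
{\cal N}(u)=Q(K)+2Q(K,R(u))+Q\big(D(Tu)+R(u)\big).
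$$
Here $\|{\cal N}(0)\|_0\le C\delta$ and
$$
\|{\cal N}(u)-{\cal N}(u')\|_0
\le C(\delta+\|u\|_2+\|u'\|_2)\,\|u-u'\|_2 .
$$
By (\ref{inv}), for small $\delta$ the map $-L^{-1}{\cal N}$ is a
contraction of a ball $\|u\|_2\le C'\delta$ into itself. Its fixed point
depends continuously on $\theta$.

At the fixed point $F'=K+O(\delta)$, so $F'$ vanishes nowhere. The equation
$Q(F')=0$ is a scalar second order equation for $u$ with smooth
coefficients. Its linearization at the fixed point is elliptic, because its
rescaled leading coefficients differ from those of $L$ by $O(\delta)$. A
$C^{2,1/2}$ solution of such an equation is smooth~\cite{gt}.

Thus {\em for a short $A$, a small $\delta$ and all large $\lambda$ there
are regular instantons $A'(\theta)$, continuous in $\theta$, with}
\begin{equation}\label{close}
\sup_M|A'(\theta)-A-\theta|\le C/\lambda .
\end{equation}
For $\theta=0$ this is the approximation claimed in (a).

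\subsection{The Set of Instantons}

\paragraph{The Dimension.}
Let $W=(W_1,\dots,W_N)$ be the traces, in the adjoint representation, of
the holonomies along $N$ disjoint embedded circles. These holonomies can be
varied independently by small smooth changes of $A$. Shortness is an open
condition, and the regular points of the character are dense in $G$. So we
may choose a short $A$ and an $N$-dimensional space of forms $\theta$ on
which $\theta\mapsto W(A+\theta)$ is a diffeomorphism near zero.

Holonomy is continuous under uniform convergence. By (\ref{close}), the
continuous maps $\theta\mapsto W(A'(\theta))$ converge to this
diffeomorphism uniformly on a small ball. Invariance of the degree shows
that for large $\lambda$ their images contain a neighbourhood of $W(A)$.
Hence the gauge invariants $W$ of the instantons fill an open set.

\paragraph{The Closure.}
The approximation statement has a converse. Let instantons $A_n=A+a_n$
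converge uniformly to a smooth $A$. Equation (\ref{inst}) is equivalent to
$|F_n|^2=\cosh\gamma\,(|F_n^+|^2-|F_n^-|^2)$. So $F_n$ is bounded in $L^2$,
and it converges weakly to $F$. Also
$$
\langle F_n\wedge F_n\rangle-\langle F\wedge F\rangle
=d\big\langle a_n\wedge(F+F_n-\tfrac16[a_n\wedge a_n])\big\rangle\to0
$$
in the sense of distributions. Weak lower semicontinuity gives
$|F|^2\le\cosh\gamma\,(|F^+|^2-|F^-|^2)$, that is, $Q(F)\le0$. Thus, in the
uniform topology, $Q(F)<0$ is sufficient and $Q(F)\le0$ is necessary for
approximation by instantons.

\paragraph{The Infimum of the Action.}
By cutting off small ordinary instantons one obtains connections of any
charge $k\ge0$ with $\int|F^-|^2$ arbitrarily small~\cite{tau}. Twist such
a connection, taking $\rho^2$ uniformly close to $\max(-Q(F),0)$. By
(\ref{incr}), the new value of $Q$ is as close as we please to
$\max(Q(F),0)\le|F^-|^2$. Since $(|F^-|-\kappa|F^+|)^2\le|Q(F)|$ for any
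field, (\ref{bog}) shows that {\em the infimum of the action is $8\pi^2k$
for every $\gamma>0$, whether or not it is attained.}

\section{The Short Fields}\label{s:short}

To finish (a) and (b) we must produce short connections. It suffices to do
so for $G=SU(2)$.

\subsection{The Multi-Instantons in Flat Space}

Let $\omega^a$ be the constant anti-self-dual forms
$\omega^1=dx^2\wedge dx^3-dx^1\wedge dx^4$ and its cyclic permutations in
$1,2,3$. The 't Hooft field~\cite{jnr} is
\begin{equation}\label{thooft}
A^a=\iota_y\omega^a,\qquad y=\nabla\log\Phi,\qquad
\Phi=1+\sum_{j=1}^k\frac{\mu_j}{|x-x_j|^2},\qquad\mu_j>0 .
\end{equation}
Its singularities at the distinct centres $x_j$ are pure gauge, and it
defines a smooth self-dual connection of charge $k$ on $S^4$. Its curvature
is
$$
F^a=N_{\mu\rho}\,\omega^a_{\rho\nu}\,dx^\mu\wedge dx^\nu,\qquad
N_{\mu\rho}=\partial_\mu y_\rho-y_\mu y_\rho+\tfrac12|y|^2\delta_{\mu\rho}.
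$$
The matrix $N$ is symmetric and traceless, and diagonalizing it gives
$|F|^2=2|N|^2$.

Place the centres on a straight line. At any other point $x$ there is a
unit vector $e$ orthogonal to all $x-x_j$. With
$\Sigma=\sum_j\mu_j|x-x_j|^{-4}$ we have $\partial_e\Phi=0$ and
$\partial_e^2\Phi=-2\Sigma$. The Cauchy--Schwarz inequality gives
$|\nabla\Phi|^2\le4(\Phi-1)\Sigma$. Therefore
$$
-N(e,e)=\frac{2\Sigma}\Phi-\frac{|\nabla\Phi|^2}{2\Phi^2}
\ge\frac{2\Sigma}{\Phi^2}.
$$
The right-hand side has a positive limit at each centre and is of order
$r^{-4}$ at infinity, where $r=|x|$. Hence $F$ vanishes nowhere on $S^4$,
and the field is short for every $\gamma>0$.

By Sec.~\ref{s:exact}, {\em for every $k\ge1$ and $\gamma>0$ there is an
infinite-dimensional set of exact smooth $k$-instantons on $S^4$.} By
conformal invariance they are also instantons on $\mathbb R^4$, with $|F|$
bounded above and below by positive multiples of $(1+r^2)^{-2}$.

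We shall need the behaviour of (\ref{thooft}) at infinity. If
$\sum\mu_j=1$, then
\begin{equation}\label{tail}
A^a=\alpha_0^a+O(r^{-4}),\qquad\alpha_0^a=-2r^{-4}\iota_x\omega^a,
\end{equation}
and the expansion may be differentiated. Fix $a$, and take an oriented
orthonormal coframe with $e^0=dr$ and
$\omega^a=e^0\wedge e^1-e^2\wedge e^3$. For a function $\chi(r)$,
\begin{equation}\label{cut}
d(\chi\alpha_0^a)=2r^{-4}\big[(2\chi-r\chi')\,e^0\wedge e^1
+2\chi\,e^2\wedge e^3\big].
\end{equation}
In particular, $d\alpha_0^a$ is self-dual and has norm $4\sqrt2\,r^{-4}$.

\subsection{The Abelian Fields with Poles}

\paragraph{The Metric Choice.}
Fix $k$ distinct points of $M$. An arbitrarily small uniform change of the
metric makes it flat near them, and we work with the changed metric. This
does no harm. For (b), a connection which is short with parameter
$\kappa/2$ remains short with parameter $\kappa$ for all sufficiently close
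metrics. For the finiteness of $\gamma_c$ we take $\kappa=1$ in the
definition of $Q$. Shortness then means $\langle F\wedge F\rangle>0$, which
does not involve the metric. By compactness of $M$, it implies that the
infimum in (\ref{crit}) is less than $1$.

In both cases we first construct a real one-form $\alpha^1$ with poles at
some of the chosen points, $p_1,\dots,p_m$, where $1\le m\le k$. It is to
satisfy
\begin{equation}\label{seed}
Q(d\alpha^1)\le0,\qquad
\alpha^1=t_i\alpha_0^1+\mbox{smooth}\quad\mbox{near }p_i,\qquad t_i>0,
\end{equation}
in suitable oriented Euclidean coordinates centred at $p_i$.

\paragraph{The Case $\kappa=1$.}
Take one pole and $\alpha^1=\chi\alpha_0^1$, where $\chi\ge0$ is
non-increasing, equals $1$ near the pole and is supported in the flat ball.
By (\ref{cut}), $d\alpha^1\wedge d\alpha^1\ge0$, which is (\ref{seed}).

\paragraph{The Case $3k>b^-$.}
The fibres $\Lambda^-$ at the $k$ points have total dimension $3k$. So
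there are elements $q_i$ of these fibres, not all zero, such that
$$
\sum_i\langle q_i,h(p_i)\rangle=0\qquad\mbox{for all }h\in{\cal H}^- .
$$
Keep only the points with $q_i\ne0$. The displayed condition allows us to
solve $\Delta w=\sum q_i\delta_{p_i}$ for an anti-self-dual $w$, where
$\Delta=dd^*+d^*d$. Put $\alpha^1=d^*w$. Since
$d^-d^*w=\frac12\Delta w$, the form $d\alpha^1$ is self-dual away from the
poles. Near $p_i$ we have $w=q_i/(4\pi^2r^2)+\mbox{smooth}$. Rotating the
coordinates so that $q_i=-4\pi^2t_i\omega^1$, we obtain (\ref{seed}) for
every $\kappa>0$.

\subsection{The Removal of Zeros}

By (\ref{seed}), $Q(d\alpha^1)\le-cr^{-8}$ in small punctured balls about
the poles. Thus the set $Z$ where $Q(d\alpha^1)=0$ is compact and avoids
these balls. We use the other two colours to make the inequality strict on
$Z$.

Choose an open ball $B$ whose closure misses $Z$ and the poles. Let
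${\cal V}$ be the space of smooth real one-forms $\beta$ on $M$ with
$d^-\beta=0$ outside $B$. We claim that, for each $x\notin\bar B$, the map
$\beta\mapsto d\beta(x)$ takes ${\cal V}$ onto $\Lambda_x^+$.

Suppose that $\eta\in\Lambda^+_x$ annihilates its image. Let ${\cal G}$ be
the Green operator of $\Delta$. If $\sigma$ is smooth, anti-self-dual,
compactly supported in $B$ and orthogonal to ${\cal H}^-$, then
$d^*{\cal G}\sigma\in{\cal V}$. Hence the distribution
$$
z={\cal G}\big(dd^*(\eta\delta_x)\big)^-
$$
annihilates all such $\sigma$, and so coincides on $B$ with some
$h\in{\cal H}^-$. The difference $z-h$ is harmonic on the connected set
$M\setminus\{x\}$, and it vanishes there by Aronszajn's theorem.

Thus $z-h$ is supported at $x$ and obeys
$\Delta(z-h)=(dd^*(\eta\delta_x))^-$. Comparing the terms of highest order,
we find $z-h=\eta'\delta_x$, with
$$
|\xi|^2\eta'=(\xi\wedge\iota_\xi\eta)^-\qquad\mbox{for all }\xi .
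$$
Summing over an orthonormal basis gives $4\eta'=2\eta^-=0$. Each
decomposable form $\xi\wedge\iota_\xi\eta$ is therefore self-dual, and
hence zero. So $\eta=0$, which proves the claim.

By compactness, a finite-dimensional subspace of ${\cal V}$ already maps
onto $\Lambda_x^+$ for all $x$ near $Z$. A pair of self-dual forms has six
components, while $\dim M=4$. By the transversality theorem there are
$\beta^2,\beta^3\in{\cal V}$ such that $d\beta^2$ and $d\beta^3$ have no
common zero on $Z$. Put
$$
\alpha^a=\sum_i t_i\,\chi(r)\,\alpha_0^a+s\beta^a,\qquad a=2,3,
$$
where the $i$th term is written in the coordinates at $p_i$, and $s>0$. The
cut-off $\chi$ equals $1$ near the pole, is supported in the small ball,
and obeys $|r\chi'|\le s$. A function slowly varying in $\log r$ has these
properties.

For $\alpha=(\alpha^1,\alpha^2,\alpha^3)$ we have
$Q(d\alpha)=\sum_aQ(d\alpha^a)$. On $Z$ this equals
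$-\kappa^2s^2(|d\beta^2|^2+|d\beta^3|^2)<0$. Elsewhere,
$$
Q(d\alpha)\le Q(d\alpha^1)+|d^-\alpha^2|^2+|d^-\alpha^3|^2 .
$$
The last two terms are supported in $\bar B$ and in the small balls. By
(\ref{cut}) they are at most $Cs^2|Q(d\alpha^1)|$. So $Q(d\alpha)<0$
everywhere when $s$ is small. Let $r$ now denote the distance to the
nearest pole. Then, on the whole punctured manifold,
\begin{equation}\label{bulk}
Q(d\alpha)\le-cr^{-8},\qquad|d\alpha|\le Cr^{-4},\qquad|\alpha|\le Cr^{-3},
\end{equation}
and $\alpha=t_i\alpha_0+\mbox{smooth}$ near $p_i$.

\subsection{The Gluing}

Write $k=k_1+\dots+k_m$ with all $k_i\ge1$. At $p_i$ place a collinear
't Hooft field of charge $k_i$ with $\sum\mu_j=1$, and shrink it by the
factor $(\epsilon t_i)^{1/2}$. Use this field for $r\le\epsilon^{1/4}$, and
use the potential $\epsilon\alpha$ for $r\ge2\epsilon^{1/4}$. In the shell
between, interpolate with a cut-off whose gradient is $O(1/r)$.

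By (\ref{tail}), the two potentials differ in the shell by
$O(\epsilon^{5/4}r^{-3})$, and their derivatives by
$O(\epsilon^{5/4}r^{-4})$. For all $r\ge\epsilon^{1/4}$ the quadratic term
of the curvature is $O(\epsilon^2r^{-6})=O(\epsilon^{3/2}r^{-4})$. Hence
$$
F=\epsilon\big(d\alpha+O(\epsilon^{1/4}r^{-4})\big),\qquad
r\ge\epsilon^{1/4}.
$$
By (\ref{bulk}), $Q(F)<0$ in this region when $\epsilon$ is small. For
$r\le\epsilon^{1/4}$ the curvature is self-dual and nowhere zero. The
bundle is trivialized away from the 't Hooft centres, and each centre
contributes one unit of charge.

We have obtained a short connection of charge $k$, for $\kappa=1$ in
general and for every $\kappa>0$ when $3k>b^-$. Together with
Sec.~\ref{s:exact}, {\em this proves (a) and (b).}

\section{The Threshold on a K3 Surface}

Let $M$ be as in (c). It is simply connected, and $\Lambda^-$ is spanned by
three parallel forms. Suppose that there are $SU(2)$ connections $A_n$ of
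charge one with
\begin{equation}\label{seq}
|F_n^-|\le\kappa_n|F_n^+|,\qquad\kappa_n\to0 .
\end{equation}
We shall reach a contradiction, passing to subsequences whenever necessary.
By the energy of a region we mean the integral of $|F|^2$ over it. The
total energy of $A_n$ tends to $16\pi^2$.

\subsection{Two Limiting Procedures}

Uhlenbeck's theorem~\cite{uhl} provides an $\epsilon_0>0$ with the
following property. On a ball with a nearly Euclidean metric, a connection
with $\|F\|_{L^2}\le\epsilon_0$ has a gauge in which $d^*A=0$ and
$\|A\|_{W^{1,2}}\le C\|F\|_{L^2}$.

Consider such connections obeying (\ref{seq}), for a smoothly converging
sequence of metrics. Let $\epsilon_n>0$ be numbers for which
$\|F_n\|_{L^2}/\epsilon_n$ is bounded. Then $a_n=A_n/\epsilon_n$ is bounded
in $W^{1,2}$, a subsequence converges in $L^2$, and
\begin{equation}\label{loc}
d^*a_n=0,\qquad
d^-a_n+\tfrac12\epsilon_n[a_n\wedge a_n]^-\to0\quad\mbox{in }L^2 .
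\end{equation}
The operator $d^*\oplus d^-$ is elliptic. We use its interior estimate in
two situations.

\paragraph{The Nonlinear Limit.}
Let $\epsilon_n=1$. Apply the estimate to $\chi(a_n-a_l)$, where $\chi$ is
a cut-off. The quadratic terms are at most
$C\epsilon_0\|\chi(a_n-a_l)\|_{L^4}$ in $L^2$. They are absorbed by
Sobolev's inequality if $\epsilon_0$ is small enough. So $a_n$ converges
strongly in $W^{1,2}_{\rm loc}$. The limit is self-dual and smooth, and the
limits on overlapping balls fit together into a connection~\cite{sed,dk}.

\paragraph{The Linear Limit.}
Let $\epsilon_n\to0$, and let $F_n/\epsilon_n$ be locally bounded in $L^2$
on a simply connected manifold $\Omega$. Take a locally finite cover by
small convex balls, with the above gauges on slightly larger balls. The
quadratic term in (\ref{loc}) now tends to zero. So on the $i$th ball $a_n$
converges strongly to a smooth one-form $a^{(i)}$ with $d^-a^{(i)}=0$.

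The differentials of the transition functions $g_{ij}$ are $O(\epsilon_n)$
in $L^2$. By Poincar\'e's inequality, $g_{ij}=c_{ij}+O(\epsilon_n)$ in
$W^{1,2}$, with constant $c_{ij}\in SU(2)$. On triple overlaps,
$c_{ij}c_{jl}c_{li}=1+O(\epsilon_n)$.

Use constant gauge rotations to set $c_{ij}=1$ along a maximal tree of the
nerve of the cover. The nerve is simply connected, so every other $c_{ij}$
is a finite product of conjugates of the triple products and their
inverses. Hence every $c_{ij}$ is $1+O(\epsilon_n)$. The functions
$(g_{ij}-1)/\epsilon_n$ therefore converge weakly to an additive cocycle
$h_{ij}$, with $a^{(j)}-a^{(i)}=dh_{ij}$. A partition of unity now gives a
single potential on $\Omega$.

Thus {\em $|F_n|^2/\epsilon_n^2\to|f|^2$ in $L^1_{\rm loc}$, where $f$ is a
smooth, exact, self-dual $su(2)$-valued form on $\Omega$.}

\subsection{The Bubble}

There is no self-dual $SU(2)$ connection of charge one on $M$. A reducible
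one would require an integral class of square $\pm1$, whereas the
intersection form is even. For an irreducible one, the Weitzenb\"ock
formula on the flat bundle $\Lambda^-$ shows that the obstruction space
vanishes. The moduli space would then have dimension $8-3(1+b^-)=-4$, which
is impossible~\cite{ahs,dk}.

Let $\ell_n$ be the least radius of a ball containing energy
$\epsilon_0^2$, and let $p_n\to p$ be the centres of such balls. If
$\ell_n$ stayed away from zero, the nonlinear limit would give a self-dual
connection on $M$ of energy $16\pi^2$, hence of charge one. So
$\ell_n\to0$.

After magnification by $1/\ell_n$, the nonlinear limit gives a non-flat
self-dual connection on $\mathbb R^4$ of energy at most $16\pi^2$. It
extends to $S^4$~\cite{uhl}, has charge one, and is therefore a BPST
field~\cite{ahs}. This field takes up all the energy:
\begin{equation}\label{out}
\lim_{R\to\infty}\limsup_{n\to\infty}
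\int_{M\setminus B(p_n,R\ell_n)}|F_n|^2=0 .
\end{equation}
Let $E_n(r)$ be the energy in the shell between the radii $r$ and $2r$
about $p_n$. For the BPST field $E(r)/E(2r)\to16$ as $r\to\infty$. So, for
a large fixed $R$ and all large $n$,
\begin{equation}\label{start}
0<E_n(R\ell_n)\le32\,E_n(2R\ell_n).
\end{equation}

\subsection{The Neck}

We claim that there is an $\eta>0$ with the following property. Let
$|F^-|\le\eta|F^+|$ and $r\le\eta$, and let the energy between the radii
$r$ and $8r$ about some point be at most $\eta$. Then
\begin{equation}\label{three}
0<E(r)\le32E(2r)\quad\Longrightarrow\quad E(2r)\le32E(4r).
\end{equation}

Otherwise take counterexamples with $\eta\to0$, rescale their shells to
$1<|x|<8$, and pass to the linear limit with $\epsilon_n^2=E(2r)$. This
gives a closed self-dual form $f$ on the flat shell, whose energies obey
\begin{equation}\label{contra}
E_f(2)=1,\qquad E_f(1)\le32,\qquad E_f(4)\le1/32 .
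\end{equation}
On the conformally equivalent cylinder, with $t=\log r$, write
$f=dt\wedge e+*_3e$. Closedness means that $e$ is divergence-free and
$\partial_te=*_3de$. The eigenvalues of $*_3d$ on divergence-free one-forms
of the unit sphere $S^3$ are the integers $m=\pm2,\pm3,\dots$. Hence
$E_f(r)=\sum_mc_mr^{2m}$ with $c_m\ge0$, and
$$
\tfrac1{32}E_f(1)+32E_f(4)
=\sum_mc_m2^{2m}\big(2^{-2m-5}+2^{2m+5}\big)\ge\tfrac52E_f(2).
$$
This contradicts (\ref{contra}) and proves (\ref{three}).

Choose $R$ so large that (\ref{start}) holds and the energy in (\ref{out})
is less than $\eta$ for large $n$. Then (\ref{three}) can be iterated. It
gives $E_n(r)\le32E_n(2r)$ at all radii $r=2^jR\ell_n\le\eta$. Let $r_n$ be
the first radius of this form exceeding $\eta$, and let $\epsilon_n^2$ be
the energy outside $B(p_n,r_n)$. Then $\epsilon_n>0$, $\epsilon_n\to0$, and
$$
\int_{M\setminus B(p_n,r)}|F_n|^2\le C\epsilon_n^2\,r^{-5},\qquad
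R\ell_n\le r\le\eta .
$$
Take the linear limit on $M\setminus\{p\}$. It is an exact self-dual form
$f$, and $f\ne0$ by the choice of $\epsilon_n$. Its energy outside $B(p,r)$
is at most $Cr^{-5}$. Since $f$ is harmonic, interior estimates give
$|f|\le Cr^{-9/2}$ near $p$.

\subsection{The Obstruction}

Write $f=d\alpha$ on $M\setminus\{p\}$, with $\alpha$ in the radial gauge
near $p$. Integration along the radii gives $|\alpha|\le Cr^{-7/2}$, so
$\alpha$ is integrable on $M$.

Any smooth anti-self-dual form $\sigma$ is the sum of a parallel form,
which is closed, and an anti-self-dual form $\sigma_1$ vanishing at $p$.
Since $f\wedge\sigma_1=0$, Stokes' theorem gives
$$
\int_M\alpha\wedge d\sigma
=\pm\lim_{r\to0}\int_{\partial B(p,r)}\alpha\wedge\sigma_1=0,
$$
the boundary integral being $O(r^{1/2})$. Hence the distribution $d\alpha$
is self-dual on all of $M$. It is then harmonic as well as exact, so it
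vanishes. This contradicts $f\ne0$.

Thus no sequence (\ref{seq}) exists, and {\em statement (c) is proved.} The
action still has infimum $8\pi^2$ at small coupling, but no smooth
connection attains it.

\section{Conclusion}

The problem of finding new instantons for the dual invariant~\cite{kosh}
has been considered in Euclidean signature. For the invariant alone there
are no new smooth ones. For its ModMax combination with the Yang--Mills
term, the instanton equation is a single scalar condition. It has
infinite-dimensional sets of exact smooth solutions in every non-trivial
sector above a finite critical coupling. This coupling vanishes for
$3k>b^-$, and it is positive in an example with $3k=b^-$. In particular,
the existence of multi-instantons, for which~\cite{can} gave first order
evidence, is established at every $\gamma>0$. The solutions are not in
closed form and are not confined to the 't Hooft ansatz. Their
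energy-momentum tensor vanishes~\cite{can}, so on an Einstein manifold they
also solve the equations coupled to gravity.

The following questions remain open.
\begin{itemize}
\item The value of $\gamma_c$ on a K3 surface, and the existence of
instantons at $\gamma=\gamma_c$.
\item The semiclassical expansion about an infinite-dimensional set of
minima, which cannot be reduced to finitely many collective coordinates in
the usual way.
\item The gravitational equation $|W^-|=\kappa|W^+|$ for the Weyl tensor.
The analogue of $V_j$ has rank five there, so the general position argument
used above does not apply.
\end{itemize}

\end{document}
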